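\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Chaos in the Repressor-Lattice:\\ Traveling Defects, Continued Fractions, and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hexagonal lattice of repressing genes is chaotic at strong
coupling. For steep multiplicative repression, every periodic $L\times L$
lattice with $L\ge56$ has positive topological entropy, whether or not $L$ is
commensurate with three. The mechanism is a traveling defect that runs the
Euclidean algorithm on two protein concentrations. When $L$ is a multiple of
seven, any fixed Hill coefficient $h\ge4$ suffices, for additive as well as
multiplicative repression. The switching times then follow a tent map, which
gives an explicit lower bound on the entropy. The proofs are analytical and
apply to the smooth equations. The chaotic sets are not shown to be attracting.
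\end{abstract}

\maketitle

Negative feedback is a common source of rhythms in gene expression. Its best
known synthetic realization is the repressilator, a loop of three genes in which
each represses the next \cite{EL}. When such loops are coupled, simulations
often show that the regular rhythm gives way to chaos \cite{ullner}.

Jensen, Krishna and Pigolotti studied this question on a hexagonal array of
overlapping repressilators \cite{JKP}. Their linear stability analysis showed
that oscillations set in with three phases when the size $L$ is a multiple of
three, and with more phases otherwise. At stronger coupling they found chaos
numerically on the incommensurate $5\times5$ lattice. Later work treated other
regulatory motifs \cite{chakraborty} and rings of repressors, where traveling
defects were seen in simulations \cite{ohta}. Horseshoes have been constructed
for particular small networks with step-function interactions
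\cite{edwards,EFF}, and chaos has been investigated in a ring of logic gates
\cite{ring}. To our knowledge, chaos has not been proved for a repressor-lattice
of any size, and its dependence on commensurability has remained open.

Here we give such a proof for all large sizes. It rests on the fact that a gene
which is released only briefly produces a weakened pulse. Degradation of short
pulses was identified as a source of chaos in Boolean circuits in
Ref.~\cite{boolean}. We show that the lattice sustains such pulses
indefinitely, and we compute the maps that govern them.

We use the model of Ref.~\cite{JKP} with periodic boundary conditions, in units
where the degradation rate and the dissociation constant equal one:
\begin{equation}\label{model}
\dot x_{m,n}=c-x_{m,n}+\alpha F_{int},\qquad H(x)=\frac1{1+x^h}.
\end{equation}
Here $F_{int}$ is the product (multiplicative repression) or the sum (additive
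repression) of $H(x_{m+1,n})$, $H(x_{m,n-1})$ and $H(x_{m-1,n+1})$. We call
the lattice \emph{chaotic} if it has positive topological entropy $h_{\rm top}$
and infinitely many periodic orbits. By the variational principle and Ruelle's
inequality \cite{ruelle}, it then has an ergodic invariant measure with a
positive Lyapunov exponent. Our results are the following.

\medskip
\noindent{\bf (A)} \emph{Let the repression be multiplicative and $0\le c<1$.
Let $L=36+6i+5j$ with integers $i,j\ge0$, which includes every $L\ge56$. There
is a constant $C(L,c)$ such that the lattice is chaotic whenever $\alpha\ge C$
and $h\ge C\ln\alpha$.}

\medskip
\noindent{\bf (B)} \emph{Let the repression be of either type, and fix $c\ge0$
and $h\ge4$. There is a constant $\alpha_0(c,h)$ such that, for all
$\alpha\ge\alpha_0$ and all multiples $L$ of seven, the lattice is chaotic and
$h_{\rm top}\ge\ln2/\ln\alpha$.}
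\medskip

Both kinds of chaotic solutions have the form $x_{m,n}=x_{2n-m}$, with the index
taken modulo $L$ in (A) and modulo $7$ in (B). Such states form an invariant
subspace. On it the lattice reduces to a ring in which node $j$ has the
\emph{inputs} $j-1,\ j-2,\ j+3$ and represses $j+1,\ j+2,\ j-3$. It is enough
to prove that this ring is chaotic.

To pass from a limiting map to the differential equations we use covering
relations \cite{ZG}, in the following form. A \emph{box} is a set $I\times Q$,
in continuous coordinates on a hyperplane $x_j={\rm const}$, which the flow
crosses transversally. Here $I$ is a compact interval and $Q$ is a product of
compact intervals. Suppose that each of finitely many boxes contains $N\ge2$
disjoint \emph{slabs} $I_n\times Q$. Suppose also that the flow carries slab $n$,
in a continuous flight time between $0$ and $t_n$, to the hyperplane of one of
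the boxes $I'\times Q'$. We require that the second coordinate of the image lies
in $Q'$, and that the two end faces of the slab land on opposite sides of $I'$.
Then the flow is chaotic, and
\begin{equation}\label{entropy}
h_{\rm top}\ge\mathcal H,\qquad\text{where}\quad
\sum_{n=1}^N e^{-\mathcal Ht_n}=1 .
\end{equation}

To see this, restrict to a strongly connected set of boxes that is closed under
the transitions, so that every path of slabs extends to a closed path. Along a
closed path we must solve $\Pi(X_k)=X_{k+1}$, where $\Pi$ is the flight map and
$X_k$ lies in the $k$th slab. Pair the first component of this equation with the
first coordinate of $X_k$, and the others with the $Q$ coordinates of $X_{k+1}$.
Each component then has opposite signs, in the weak sense, on the two
corresponding faces. The Poincar\'e--Miranda theorem gives a solution, which is
a periodic orbit. Different symbol sequences start at different points, and a
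periodic orbit meets the boxes in finitely many points. Hence there are
infinitely many periodic orbits.

Next, let two of these orbits start in the same box and stay within a small
distance $\epsilon$. If they reach a box at nearby times, transversality forces
these times, and thus the two points, to differ by $O(\epsilon)$. The points
then lie in the same slab and have nearly equal flight times, so the argument
repeats at the next box with no accumulation of errors. Different symbol
sequences are therefore $\epsilon$-separated. Counting the sequences with
$\sum t_n\le T$ gives Eq.~(\ref{entropy}).

In order to prove (A), we consider the limit $\alpha\to\infty$,
$h/\ln\alpha\to\infty$. As for step-function networks \cite{GP}, it is useful to
remove the decay by an exponential change of time. With $s=s_0e^t$,
$q_j=s(x_j-c)/(1-c)\ge0$ and $\beta=\alpha/(1-c)$, we have
\begin{equation}\label{timer}
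\frac{dq_j}{ds}=\beta\,H(x_{j-1})H(x_{j-2})H(x_{j+3}).
\end{equation}
A node is \emph{on}, meaning $x_j>1$, exactly when $q_j>s$. Thus $q_j$ is a
nondecreasing \emph{timer} that tells when the node will switch off.

Fix $\epsilon>0$. If some input of $j$ has $q\ge(1+\epsilon)s$, the product in
Eq.~(\ref{timer}) is $o(\beta^{-2})$. Then $q_j$ changes by $o(1)$ even over an
$s$-interval of length $O(\beta)$, and we call $j$ \emph{blocked}. If all inputs
have $q\le(1-\epsilon)s$, the product is $1-o(1)$ and we call $j$ \emph{free}.
While $s=O(1)$, a free node switches on within a time $O(1/\beta)$, and
$q_j/\beta$ grows at unit rate. One \emph{step} takes $s$ from $s_0$ to
$\beta s_0$, after which we divide $s$ and all $q_j$ by $\beta$. The new timer
of a node is the length of time during which it was free. For a node that starts
saturated, with $q_j=\beta s_0$, this time is counted from $s=0$.

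We use configurations with $M$ saturated, or \emph{active}, nodes
$p_0,\dots,p_{M-1}$ in cyclic order. There is a timer $f_i>0$ at $p_i+2$ and a
timer $b_i\ge0$ at $p_i+1$. The gaps between active nodes have length $5$ or
$6$, except for one \emph{defect} $(p,p')$ of length $7$ or $8$. The defect
carries an extra timer $g>0$ at $p+4$ or, if its length is $8$, possibly at
$p+5$ instead. All other timers vanish. We take $s_0$ smaller than half of every
$f_i$ and $g$ that occurs below.

In a gap $(p,p')$, the active nodes block $p+1$, $p+2$ and $p'-3$ as long as
$s=O(1)$. The remaining nodes and their inputs are
\begin{equation*}
\begin{array}{l|l|l}
\text{gap length}&\text{node}&\text{inputs}\\\hline
\text{any}&z=p'-1&y,\ p'-3,\ p'+2\\
\text{any}&y=p'-2&p'-3,\ p'-4,\ p'+1\\
7&w=p+3&p+2,\ p+1,\ z\\
8&w=p+4&v,\ p+2,\ z\\
8&v=p+3&p+2,\ p+1,\ y
\end{array}
\end{equation*}
The switching in each gap can therefore be worked out separately.

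In an ordinary gap $(p_i,p_{i+1})$, the timers holding $y$ and $z$ have all
expired at the respective times
\begin{equation}\label{YZ}
\begin{array}{lll}
Y_i=\max(f_i,b_{i+1}),&Z_i=f_{i+1}&\text{(length 6)},\\
Y_i=\max(f_i,b_i,b_{i+1}),\quad&Z_i=\max(f_i,f_{i+1})\quad&\text{(length 5)}.
\end{array}
\end{equation}
The node $y$ is free from $Y_i$ on, and becomes the new active node $p_{i+1}$.
The node $z$ is free for $Z_i<s<Y_i$. The old $p_{i+1}$ is free until one of its
inputs switches on. Writing $(x)_+=\max(x,0)$, the new timers are
\begin{equation}\label{sea}
b_{i+1}^+=(Y_i-Z_i)_+,\qquad f_{i+1}^+=\min(Y_i,Z_i,W_{i+1}).
\end{equation}
Here $W_{i+1}$ is the time at which $p_{i+1}+3$ switches on. It is $\infty$ if
the next gap has length $6$, and $Y_{i+1}$ if it has length $5$. For a defect it
will be $f_{i+1}$ or $\infty$. If $Y_i=Z_i$, the limit does not decide whether
$z$ switches on. This is harmless, since $q_z=o(\beta)$ and all nodes repressed
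by $z$ are blocked anyway. Because $Z_i,W_{i+1}\ge f_{i+1}$, two properties
follow:
\begin{itemize}
\item[(i)] $f_{i+1}^+\ge\min(f_i,f_{i+1})$, and no new timer exceeds the largest
old one.
\item[(ii)] If $Y_i=f_i\le f_{i+1}$, then $f^+_{i+1}=f_i$ and $b_{i+1}^+=0$.
\end{itemize}

The defect, which we place between $p_0$ and $p_1$, makes two kinds of steps.
It \emph{moves} if $g<f_0$, $b_0<f_0$ and $b_1<g<f_1$. Then $y$ is released
first, at $s=g$, and blocks $z$, $p_1$ and, if present, $v$. At $s=f_0$ the node
$w=p_1-4$ is released and blocks $y$. Hence $w$ becomes the new $p_1$. The old
$p_1$ lies four places to its right and carries the extra timer, so
\begin{equation}\label{move}
f_1^+=f_0-g,\qquad b_1^+=0,\qquad g^+=g .
\end{equation}
All other active nodes shift by $-2$. The gap thus shrinks by two, and the next
gap grows by two and becomes the defect.

The defect \emph{rests} if it has length $8$, the next gap has length $6$, and
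$b_0<e<g$, where $e=f_0$. We also require $b_1=0$, $f_{M-1}\ge e$ and
$f_1>\ell$. Here $\ell=g$ if the extra timer is at $p_0+5$, and $\ell=g+e$ if it
is at $w=p_0+4$. Now $v$ and $w$ are released together at $s=e$. Their other
inputs are off, so Eq.~(\ref{timer}) gives
\[
dq_w=(1+o(1))\,H(x_v)\,dq_v .
\]
While $s$ is still close to $e$, the timer $q_v$ rises from $0$ to order
$\beta$. As it passes $e$, the factor $H(x_v)$ drops from $1-o(1)$ to
$o(\beta^{-2})$. Hence $q_w$ gains $e+o(1)$, after which $w$ is blocked. It
follows that $y$ is released at $s=\ell$, before $z$. It blocks $z$, $v$ and
$p_1$, and becomes the new $p_1$. The node $v$ was free for $e<s<\ell$, and lies
five places to the right of the new $p_0$. The defect stays in the same gap, with
\begin{equation}\label{rest}
f_0^+=e,\qquad f_1^+=\ell,\qquad b_1^+=0,\qquad g^+=\ell-e .
\end{equation}

After the last switching, the inputs of every new active node have bounded
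timers. By the table, every other node is blocked by a new active node or by
the carrier of a new $f_i$ or $g$. This remains so throughout the long interval
up to $s=\beta s_0$, which completes the step. The transitional intervals around
the switching times can be taken arbitrarily short. Therefore
Eqs.~(\ref{sea})--(\ref{rest}) hold up to $o(1)$, uniformly on compact sets
where the stated conditions hold. We may also let $q_{p_i}/(\beta s_0)$ differ
from $1$ by a small $\eta$, and let the nominally empty nodes have
$q\le\eta s_0$. This changes the new timers by $O(\eta)$, while the new active
and empty nodes are still correct up to $o(1)$.

We now arrange the gaps in two blocks. Each block consists of at least two gaps
of length $6$, followed by at least one of length $5$. The defect adds $2$ to
the gap it occupies. These arrangements give exactly the sizes $L=36+6i+5j$.
Let the blocks have $m$ and $m'$ gaps, so that $M=m+m'$. In a \emph{departure
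state} the defect occupies the first gap of a block, say the one with $m$ gaps.
The extra timer is at $p_0+5$, and
\begin{equation}\label{depart}
g=a,\qquad f_0=E,\qquad f_i=a+iE\ \ (1\le i<M),\qquad b_i=0 ,
\end{equation}
with $\nu=E/a\in(m,m+1)$. Suppose that
\begin{equation}\label{cf}
\nu=m+\cfrac1{n-1+\cfrac1{\nu'}}\,,\qquad \nu'\in(m',m'+1),\qquad n\ge4M^3 .
\end{equation}
We claim that the defect moves $m$ times and rests $n$ times, and that the ring
is then in the departure state of the other block with ratio $\nu'$. The numbers
of moving and resting steps are thus read off from the continued fraction of
$\nu$.

Consider first the motion. At step $k\le m$ the defect lies between $p_{k-1}$
and $p_k$, with $g=a$ and $f_{k-1}=l_k\equiv E-(k-1)a>a$. Ahead of it, the
increasing sequence $f_1,\dots,f_{M-1}$ shifts by one place per step, and the
$b_i$ remain zero, by (ii). The conditions for moving therefore hold. After $m$
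steps the defect has length $8$ and occupies the first gap of the other block.
The extra timer $g=a$ is at $p_m+4$, and
\[
f_m=e\equiv E-ma\in(0,a),\qquad f_{m+1}=a+E,\qquad b_{m+1}=0 .
\]
By (i), every $f_i$ other than $f_m$ is at least $l_m=a+e$.

The wake of the defect may contain large timers $b_i$, and we must show that
they do not reach $b_m$. Let the block just traversed have $r\ge2$ gaps of
length $6$. By Eqs.~(\ref{YZ}) and (\ref{sea}), $f_{r-1}$ cannot increase once
the gap on its left is an ordinary gap of length $6$. After step $r$ we
therefore have $f_{r-1}\le l_r\le2l_{r+1}=2f_r$ and $b_r=0$. The inequalities
\begin{equation}\label{wall}
f_{r-1}\le2f_r,\qquad b_r\le f_r
\end{equation}
then persist. Indeed, if $Y_{r-1}\le f_r$, then $f_r^+=Y_{r-1}\ge f_{r-1}$ and
$b_r^+=0$. Otherwise $f_r^+=f_r$ and $b_r^+=Y_{r-1}-f_r\le f_r$. Each of the
following gaps of length $5$ is left by the defect with $b_{i+1}=0$. By
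Eq.~(\ref{wall}) and induction it always has $Y_i=f_i\le Z_i$, so $b_{i+1}$
stays zero. In particular $b_m=0$ during the whole rest.

For the rest, relabel the nodes so that the defect is again between $p_0$ and
$p_1$, and count the steps from $k=1$. Put $\ell_k=a-(k-2)e$ for $k\ge1$, and
$\ell_k=\ell_1$ for $k<1$. By Eq.~(\ref{cf}), $a/e=n-1+1/\nu'$, so that
$\ell_n=e(1+1/\nu')>e$. Equation~(\ref{rest}) and property (i) show by induction
that step $k\le n$ is a resting step with $\ell=\ell_k$. They also show that at
its start
\begin{equation}\label{lower}
f_i\ge\ell_{k-i}\qquad(1\le i<M),
\end{equation}
with equality for $i=1$, $k\ge2$. After step $n$ we have $f_0=E'\equiv e$ and
$g=a'\equiv e/\nu'$.

During the rest the wake is erased. Suppose that $f_i=\ell_{k-i}$ and $b_i=0$
from step $k_i$ on, as is true for $i=1$ with $k_1=2$. For $i\le M-2$,
Eq.~(\ref{lower}) gives $Z_i\ge f_{i+1}\ge f_i$, and hence
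$b_{i+1}^+=(b_{i+1}-Z_i)_+$. No timer ever exceeds $ME<M^2a$, whereas
$Z_i\ge\ell_k\ge a/2$ for $k\le n/2$. Thus $b_{i+1}$ vanishes within $2M^2$
steps and stays zero. By (ii), the hypothesis holds for $i+1$ with
$k_{i+1}=k_i+2M^2+1$. Since $k_{M-1}\le2M^3\le n/2$, the induction covers the
whole ring. After step $n$ we find $f_i=\ell_{n+1-i}=a'+iE'$ and $b_i=0$, which
proves the claim.

This argument used only that the initial $f_i$ increase and are below $ME$, and
that the initial $b_i$ are small. Errors $O(\eta)$ in the initial timers, or in
the first step, therefore only shift $\nu$ by $O(\eta)$. The final state still
has exactly the form (\ref{depart}).

It remains to choose the boxes, one for each block and each translation along
the ring. Fixing $E=1$ at $s=s_0$ defines a hyperplane. The flow crosses it
transversally, because the node $p_0+2$ is blocked and decaying. Put $n_0=4M^3$,
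and let the first coordinate $\nu$ range over
\[
I=\Big[m+\frac1{n_0+2},\ m+\frac1{n_0-2}\Big].
\]
Let $Q$ allow the deviations of size $\eta$ described above, and deviations up
to $\eta$ in the $f_i$ and $b_i$. We obtain two disjoint slabs from
Eq.~(\ref{cf}) with $n=n_0$ and $n=n_0+1$, by letting $\nu'$ range over a closed
interval in $(m',m'+1)$ that contains $I'$ in its interior. The flight ends when
the carrier of the final $f_0$ decays through the level of the hyperplane. This
happens in the long interval of the last step, and amounts to rescaling $E'$ to
$1$. Choose $\eta$ small, and then $\alpha$ and $h/\ln\alpha$ large. The end
faces land on opposite sides of $I'$, and all other deviations are $o(1)$. The
covering criterion applies, and (A) is proved.

Result (B) requires a different limit, since $h$ is now fixed. We use
logarithmic variables, as in the tropical approach to reaction networks
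\cite{tropical}. Put $\Lambda=\ln\alpha$, $\tau=t/\Lambda$ and $\theta=1/h$.
Define the \emph{level} $\xi_j=\ln(1+x_j)/\Lambda$ and the \emph{target}
\[
P_j=\Big(1-h\sum_i\xi_i\Big)_+\ \ \text{(multiplicative)},\qquad
P_j=\Big(1-h\min_i\xi_i\Big)_+\ \ \text{(additive)},
\]
where $i$ runs over the inputs of $j$. Since
$(1+x)^{-h}\le H(x)\le2^h(1+x)^{-h}$, the quantity $1+c+\alpha F_{int}$ lies
between $\alpha^{P_j}$ and a constant times $\alpha^{P_j}$. Variation of
constants gives
\begin{equation}\label{voc}
\alpha^{\xi_j(\tau)}=\alpha^{\xi_j(\tau_0)-(\tau-\tau_0)}
+\Lambda\int_{\tau_0}^\tau\alpha^{P_j(\sigma)-(\tau-\sigma)+o(1)}\,d\sigma ,
\end{equation}
whose limit as $\alpha\to\infty$ is
\begin{equation}\label{trop}
\xi_j(\tau)=\max\Big\{\xi_j(\tau_0)-(\tau-\tau_0),\
\max_{\tau_0\le\sigma\le\tau}\big[P_j(\sigma)-(\tau-\sigma)\big]\Big\}.
\end{equation}
In words, a level decays at unit rate unless its target holds it up.

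To justify the limit, note from Eq.~(\ref{voc}) that levels fall at rate at most
$1$, so targets rise at rate at most $3h$. Bounding the integrand by its maximum
gives ``$\le$'' in Eq.~(\ref{trop}), up to $o(1)$. Integrating over the last
interval of length $1/\Lambda$ gives $\xi_j\ge P_j-o(1)$ for $\tau\ge1/\Lambda$.
Hence ``$\ge$'' holds up to $o(1)$ for $\tau_0\ge1/\Lambda$, and from then on
levels rise at rate at most $3h$, up to an additive $o(1)$. By the
Arzel\`a--Ascoli argument, every sequence of solutions with bounded initial
levels has a subsequence that converges, locally uniformly for $\tau>0$, to a
Lipschitz solution of Eq.~(\ref{trop}). The initial layer can only raise a
level, and at most to $P_j(0)$. Where the limiting solution is unique, the
convergence is therefore uniform over compact sets of initial data.

The ring of seven nodes has the symmetries $j\mapsto j+1$ and $j\mapsto2j$. Let
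$\kappa=\theta/(h+1)$, and introduce an early level $e=\theta+\kappa$ and a late
level $l=e+\theta(1-u)$. We start from the following states, in which the
unlisted levels are zero:
\begin{equation*}
\begin{array}{l|l|l}
&\text{levels}&\lambda\\\hline
\text{multiplicative, type S}&\xi_0=1,\ \ \xi_2=e,\ \ \xi_1=l&h+1\\
\text{multiplicative, type T}&\xi_0=1,\ \ \xi_4=e,\ \ \xi_1=l&(h+1)/2\\
\text{additive, types S and T}&\xi_1=\xi_2=\xi_4=1,\ \ \xi_6=e,\ \ \xi_5=\xi_3=l&h
\end{array}
\end{equation*}
We assume $0<u\le2/\lambda$, so that $u\le4/5$. Apart from the early level and
the first late level listed, all levels may deviate by $\eta<\kappa/2$. The
initial layer affects only the levels near $1$, and keeps them within this
tolerance. Deviations from the values $0$ and $1$ disappear by $\tau=\eta$. Put
\begin{equation}\label{AB}
A=e+1-\theta,\qquad B=A+\theta(1-\lambda u),\qquad \tau_*=\min(A,B)-\theta .
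\end{equation}
Since $\theta\le1/4$, we have $A-\theta-l>1-3\theta$ and
$B-\theta-l\ge1-4\theta+2\theta/\lambda$. Hence $\tau_*\ge l+2\kappa$. We now
solve Eq.~(\ref{trop}) up to time $\tau_*$.

For multiplicative repression, the nodes $1,2,3,4$ decay freely as long as the
sum of the input levels of each exceeds $\theta$. During this time the nodes
$5,6,0$ are determined in turn. Node $5$, with inputs $4,3,1$, follows its
rising target and reaches $1$ at $\tau=l$. It leaves zero at $\mu=e-\theta u$ for
type S, and at $\mu=e-\theta u/2$ for type T. Node $6$, with inputs $5,4,2$,
rises with slope $h$ from $\tau=e-\theta$ until $\mu$. Its target then falls to
zero at a rate of at least $h^2-h>1$. So it decays freely, and would vanish at
$\mu+h(\mu-e+\theta)=B$. The target of node $0$ falls at rate $h^2$ from
$\tau=e-\theta$, and is zero while $\xi_6\ge\theta$. Hence
$\xi_0=\min(1,A-\tau)$.

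The assumption on the nodes $1,2,3,4$ cannot fail before $\tau_*$. The nodes
$1,2,4$ have the input $\xi_0>\theta$. Node $3$ has the inputs $1$ and $6$. Up
to time $\mu$ their sum is at least $\theta+l-e$, and afterwards $\xi_6>\theta$.
By continuity, the solution is unique up to $\tau_*$. For $l\le\tau\le\tau_*$
its only nonzero levels are
\begin{equation}\label{outmult}
\xi_5=1,\qquad\xi_0=A-\tau,\qquad\xi_6=B-\tau .
\end{equation}

For additive repression, the nodes $1,2,3,4$ contribute to no target as long as
their levels exceed $\theta$. By Eq.~(\ref{trop}), each level is the maximum of
its free decay and of its responses to the separate inputs. Node $5$ decays
freely and vanishes at $\tau=l$. The response to it is $(1-h(l-\tau)_+)_+$. Node
$6$ decays until it meets this response, at $\tau=e-u/(1+h)$, and then follows
it. The response to this dip of node $6$ is the pulse
\[
\big(\min\{1+h(\tau-e),\ B-\tau\}\big)_+,\qquad B=e+1-u,
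\]
in agreement with Eq.~(\ref{AB}). The pulse acts on the nodes $0,1,3$, and
exceeds $\theta$ for $e-\theta+\theta^2<\tau<B-\theta$. In particular node $0$
starts to rise at $\tau=e-\theta$, and the response to node $0$ is
$\min(1,A-\tau)$.

This last response keeps the nodes $1,2,4$ above $\theta$ until $\tau_*$. Node
$3$ stays above $\theta$ by its own decay until $l-\theta-\eta$. The pulse has
taken over by then, because $l-e\ge\theta/2>\theta^2+\eta$. The solution is
again unique, and for $l\le\tau\le\tau_*$ it is
\begin{equation}\label{outadd}
\xi_5=0,\quad\xi_6=\xi_0=\xi_2=1,\quad\xi_4=A-\tau,\quad\xi_3=B-\tau,\quad
\xi_1=\max(A,B)-\tau .
\end{equation}

We stop at $\tau=\tau_*-\kappa\le1-\theta$, when the lower of the decaying
levels equals $e$. If $A<B$, the relabeling $j\mapsto j-5$ turns
Eqs.~(\ref{outmult}) and (\ref{outadd}) into states of type S. If $B<A$, the
relabeling $j\mapsto4(j-5)$ turns them into states of type T. In both cases
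$\theta(1-u^+)=|B-A|$, that is,
\begin{equation}\label{tent}
u^+=\begin{cases}\lambda u,&\lambda u<1\quad\text{(type S)},\\
2-\lambda u,&\lambda u>1\quad\text{(type T)}.\end{cases}
\end{equation}
This is a tent map with slope at least $5/2$. Its image is independent of the
initial deviations of size $\eta$.

Let $\lambda_S$ and $\lambda_T$ be the slopes for the two types, and put
$\Gamma_n=\lambda_T\lambda_S^{n-1}$. As boxes we take the states of type T with
$u\in I=[1/\Gamma_N,\,2/\lambda_T]$ and deviations up to $\eta$, together with
their images under the symmetries. They lie in hyperplanes on which the early
level equals $e$. The early node has target zero, so the flow is transversal for
large $\alpha$. For $n=1,\dots,N$ define a slab by
\[
\frac1{2\Gamma_N}\le2-\Gamma_nu\le\frac9{10}.
\]
These slabs are disjoint, since they lie in the intervals
$(1/\Gamma_n,2/\Gamma_n)\subset I$ and $\lambda_S\ge4$. By Eq.~(\ref{tent}),
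slab $n$ passes through $n-1$ states of type S and returns to type T with
$u^+=2-\Gamma_nu$. Its end faces thus land strictly on opposite sides of $I$.

For large $\alpha$ the covering criterion therefore holds for
Eq.~(\ref{model}), with $t_n=n(1-\theta/2)\ln\alpha$. Equation~(\ref{entropy})
gives
\[
h_{\rm top}\ge\frac{\ln r_N}{(1-\theta/2)\ln\alpha},\qquad
\sum_{n=1}^Nr_N^{-n}=1 .
\]
Since $r_N\to2$, we can fix $N$ with $\ln r_N\ge(1-\theta/2)\ln2$. This proves
(B). The threshold $\alpha_0$ does not depend on $L$, because the same ring of
seven nodes serves for all multiples of seven.

These results have limits that matter for comparison with simulations. The
chaotic sets lie in subspaces where many cells are synchronized, and we have not
shown that they attract typical initial conditions. The thresholds $C$ and
$\alpha_0$ come from limit arguments and are not explicit. Neither result covers
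the parameters $L=5$, $h=3$ simulated in Ref.~\cite{JKP}, or tissues with open
boundaries.

In conclusion, strong and steep repression makes every sufficiently large
periodic repressor-lattice chaotic. Commensurability selects the pattern at the
onset of oscillations, but it does not exclude chaos: (A) includes all multiples
of three from $57$ on, and (B) includes $L=21$. Natural next questions are
whether a fixed Hill coefficient suffices for all large sizes, and whether many
interacting defects make the entropy grow with the area of the tissue.

\end{document}
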